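\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\M{\mathcal{M}}
\newcommand\X{\mathcal{X}}
\newcommand\tG{\widetilde{G}}
\newcommand\tH{\widetilde{H}}
\newcommand\hH{\widehat{H}}
\newcommand\tw{{}^{\xi}}
\newcommand\pf[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Stable rationality of the moduli space of EPW cubes}
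\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\M$ of polarized irreducible holomorphic symplectic sixfolds of $K3^{[3]}$-type, degree $4$ and divisibility $2$ is stably rational. More precisely, $\M\times\PP^{20}$ is rational. Iliev, Kapustka, Kapustka and Ranestad had shown that $\M$ is unirational, by constructing its general member as the double cover of an EPW cube. The proof uses a relation in the Witt group to replace Lagrangian subspaces of $\wedge^3\C^6$ by quadratic forms on $\C^6$. The same conclusion holds for double EPW sextics and for an infinite series of moduli spaces of manifolds of $K3^{[n]}$-type.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold is called irreducible holomorphic symplectic (IHS) if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form. It is of $K3^{[n]}$-type if it is a deformation of the Hilbert scheme of $n$ points on a $K3$ surface. For $n\geq 2$, polarized manifolds of this type have $20$-dimensional moduli spaces, indexed by the Beauville--Bogomolov degree and the divisibility of the polarization.

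Already for $K3$ surfaces, the birational type of the moduli space depends strongly on the degree. Mukai's models give unirationality in many low degrees (see for instance \cite{Mukai}), while in large degree the moduli space is of general type \cite{GHS}. For $n\geq 2$ the classical unirational examples come from three sources:
\begin{itemize}
\item cubic forms in six variables \cite{BD,IR,LLSvS},
\item trivectors in ten variables \cite{DV},
\item Lagrangian subspaces of $\wedge^3\C^6$, which give the double EPW sextics \cite{OG06} and the double EPW cubes \cite{IKKR}.
\end{itemize}
In the first two cases the parameter space is a linear representation, which is the setting of the usual methods for proving stable rationality. For EPW cubes there is not even an equivariant rational map from a linear representation to the parameter space (Remark \ref{nonlinear}). The purpose of this paper is to show that their moduli space is nevertheless stably rational.

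To state the result, let $W$ be a complex vector space of dimension $6$ with a volume form, and let $\eta$ be the symplectic form on $V=\wedge^3W$ given by the wedge product. For a symplectic space $Z$ we write $LG(Z)$ for its Lagrangian Grassmannian and $IG(2,Z)$ for the variety of its $2$-dimensional isotropic subspaces. The EPW cube of $[A]\in LG(V)$ is
\[
D_2^A=\{[U]\in G(3,W)\mid \dim A\cap(\wedge^2U\wedge W)\geq 2\}.
\]
Let $\M$ be the coarse moduli space of polarized IHS sixfolds of $K3^{[3]}$-type, degree $4$ and divisibility $2$. Iliev, Kapustka, Kapustka and Ranestad proved that a general $D_2^A$ has a double cover $Y_A$ which is such a sixfold, and that these covers fill a dense open subset of $\M$. Hence $\M$ is unirational \cite[Theorem 1.1]{IKKR}.

Since then the double covers have been constructed in greater generality \cite{DK20}, their first degenerations have been described \cite{Rizzo}, and their periods have been identified with those of double EPW sextics \cite{KKM}. Perry, Pertusi and Zhao \cite{PPZ} extended the unirationality to an infinite series of moduli spaces. To our knowledge, unirationality has remained the best result on the birational type of $\M$.

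Put $G=\operatorname{Aut}G(3,W)=PGL(W)\rtimes\Z/2$. We prove the following.

\begin{thm}\label{main}
The variety $\M\times\PP^{20}$ is rational. More precisely, $\M$ is birational to $LG(V)/G$, and both
\[
(LG(V)/G)\times\PP^{20}\qquad\text{and}\qquad (LG(V)/PGL(W))\times\PP^{20}
\]
are rational.
\end{thm}

Since $\dim\M=20$, the first assertion says that the cotangent bundle of the smooth locus of $\M$ is a rational variety. The theorem also covers the whole series of \cite{PPZ}.

\begin{cor}\label{series}
Let $m=a^2+b^2$ with $a,b$ coprime. Let $\mathcal N$ be a component of the moduli space of primitively polarized IHS manifolds of $K3^{[m+1]}$-type, degree $2m$ and divisibility $m$. Then $\mathcal N\times\PP^{20}$ is rational.
\end{cor}

The case $m=1$ is that of double EPW sextics. We do not decide whether $\M$ itself is rational, and we do not claim that $20$ is the smallest possible exponent.

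Theorem \ref{main} is proved in Section \ref{proof}, along the following lines. We first add to $A$ a $2$-dimensional subspace $P\subset A$, which multiplies the quotient by $\PP^{16}$. By Lemma \ref{normal form}, $P$ determines a decomposition $W=W_1\oplus W_2\oplus W_3$, so $G$ can be replaced by the stabilizer of this decomposition. A second subspace $P'\subset A$ contributes a factor $\PP^4$.

The main step is Proposition \ref{witt}. It says that in the presence of $P$ the twisted forms of the symplectic spaces $\wedge^3W$ and $W\oplus W^\vee$ are Witt equivalent. One would like to use this to replace $A$ by a Lagrangian subspace of $W\oplus W^\vee$, that is, by a quadratic form on $W$. However, the cube roots of unity act trivially on the first space and not on the second. We therefore pass through a modified action on $W\oplus W^\vee$, and show in Proposition \ref{swap} that the modification does not change the birational type of the quotient. What remains is the moduli space of pairs formed by $P$ and a quadratic form, which is treated in Proposition \ref{pairs}.

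The normal form of a general pencil of trivectors goes back to Donagi \cite{Donagi}. The separate treatment of the primes $2$ and $3$ is in the spirit of the work of Katsylo \cite{Katsylo} and Schofield \cite{Schofield} on linear representations of $PGL_6$. Other sources are indicated where they are used.

\section{Twisted Lagrangian Grassmannians}\label{twisted}

All fields contain $\C$; in particular $-1$ is a square. We write $X/\Gamma$ for any variety with function field $\C(X)^\Gamma$, and $\sim$ for birational equivalence. A \emph{plane} is a vector space of dimension $2$.

\subsection{Twisting}
Let $\Gamma$ be a linear algebraic group, $\xi$ a $\Gamma$-torsor over a field $F$, and $X$ a quasi-projective $\Gamma$-variety. We denote by $\tw X$ the twist of $X$ by $\xi$. We use the following standard facts; see \cite{DR} for twisting and \cite[Theorem 21.20]{Borel} for (T3).
\begin{itemize}
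\item[(T1)] If $\Gamma$ acts generically freely on an irreducible variety $Y$, the generic fiber of $Y\dashrightarrow Y/\Gamma$ is a torsor $\xi$, and the generic fiber of $(Y\times X)/\Gamma\dashrightarrow Y/\Gamma$ is $\tw X$. An equivariant map $Y\dashrightarrow X$ gives a rational point of $\tw X$. If $X$ is a linear representation, then $\tw X$ is a vector space.
\item[(T2)] The torsor $\xi$ reduces to a subgroup $\Gamma'$ if and only if $\tw(\Gamma/\Gamma')$ has an $F$-point.
\item[(T3)] A form of a Grassmannian or of an isotropic Grassmannian is rational over $F$ as soon as it has an $F$-point.
\end{itemize}

\subsection{Trace forms}
Suppose that $\Gamma=\widetilde\Gamma/\{\pm1\}$, where $-1$ is a central element of order $2$. An \emph{odd bundle} on $\xi$ is a nonzero $\widetilde\Gamma$-equivariant vector bundle $Z$ on the total space of $\xi$ on which $-1$ acts by $-1$. Any representation with this property gives an odd bundle. The algebra $\End(Z)$ and the Grassmann bundles of $Z$ descend to $F$, and we again write $\tw\End(Z)$, $\tw G(k,Z)$ and so on.

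The class of $\tw\End(Z)$ in $\Br(F)$ is the coboundary $\partial\xi\in H^2(F,\pm1)$. Its index is a power of $2$ dividing the rank of $Z$. We call $\xi$ \emph{quaternionic} if $\partial\xi$ is the class of a quaternion algebra $Q$, possibly split. This holds whenever there is an odd bundle of rank $\equiv2 \pmod 4$, in particular whenever some $\tw G(2,Z)$ has an $F$-point.

If $\xi$ is quaternionic, the $\Gamma\times PGL_2$-torsor $(\xi,Q)$ lifts to $(\widetilde\Gamma\times SL_2)/\{\pm1\}$, and we fix a lift. Then $Z\otimes\C^2$ descends to a $Q$-module. If $Z$ has an invariant symplectic form, this module carries a quadratic form
\[
q_Z,\qquad \dim q_Z=2\operatorname{rk}Z.
\]
A different lift multiplies all the forms $q_Z$ by a common scalar.

\begin{lem}\label{jacobson}
Let $\xi$ be quaternionic and let $Z,Z'$ be odd bundles of even rank at least $4$, symplectic in (2) and (3).
\begin{enumerate}
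\item The variety $\tw G(2,Z)$ is rational.
\item The variety $\tw IG(2,Z)$ has an $F$-point if and only if $q_Z$ is isotropic, and $\tw LG(Z)$ has an $F$-point if and only if $q_Z$ is hyperbolic.
\item If $q_Z\cong q_{Z'}$, then $\tw LG(Z)\cong\tw LG(Z')$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Q$ is split, the bundles themselves descend to $F$ and everything is clear. Let $Q$ be a division algebra. The $F$-points of $\tw G(2k,Z)$ are the $Q$-submodules of rank $k$, so (1) follows from (T3). The adjoint of an element of $Q$ with respect to $q_Z$ is its conjugate. Hence $q_Z$ is the trace form of a hermitian form over $Q$, whose totally isotropic submodules are parametrized by the twisted isotropic Grassmannians. By Jacobson's theorem \cite[Chapter 10, \S1]{Scharlau}, such hermitian forms are isotropic, hyperbolic or isometric exactly when their trace forms are.
\end{proof}

\section{Isotropic pencils of trivectors}\label{pencils}

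\subsection{The groups and their representations}
Write $W=W_1\oplus W_2\oplus W_3$, with indices modulo $3$. Each $W_j$ is a copy of $\C^2$ with its standard symplectic form and bivector $\omega_j\in\wedge^2W_j$. Let $\epsilon$ be the orthogonal sum of these forms, and normalize $\eta$ by $\omega_1\wedge\omega_2\wedge\omega_3$. There are orthogonal decompositions
\[
V=V_0\oplus V',\qquad V'=V_1\oplus V_2\oplus V_3,
\]
where
\[
V_0=W_1\wedge W_2\wedge W_3,\qquad V_j=W_j\wedge\langle\omega_{j+1},\omega_{j+2}\rangle\quad(j=1,2,3).
\]

For $g\in GL(W)$ let $\theta(g)$ be the inverse of the $\epsilon$-adjoint of $g$. Define $\iota\in GL(V)$ by $\eta(u,\iota v)=(\wedge^3\epsilon)(u,v)$. Then $\iota=-1$ on $V_0$, and $\iota$ exchanges $w\wedge\omega_{j+1}$ and $w\wedge\omega_{j+2}$ for $w\in W_j$. So $\iota$ is a symplectic involution, and $\iota(\wedge^3g)\iota=\wedge^3\theta(g)$ for $g\in SL(W)$. It induces $U\mapsto U^\perp$ on $G(3,W)$. If $W^\vee$ is identified with $W$ by $\epsilon$, it sends a Lagrangian $A$ to its annihilator in $\wedge^3W^\vee$.

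Thus $V$ is a symplectic representation of
\[
\tG=SL(W)\rtimes\langle\theta\rangle,
\]
on which $\mu_3$ acts trivially, and $G=\tG/\mu_6$. A second symplectic representation of $\tG$ is
\[
N=W\oplus W,\qquad \langle(w,w'),(v,v')\rangle=\epsilon(w,v')+\epsilon(w',v),
\]
where $g$ acts by $(g,\theta(g))$ and $\theta$ exchanges the summands. Put $N_j=W_j\oplus W_j\subset N$. The graph of $x\in\End(W)$ is Lagrangian exactly when $\epsilon(w,xv)$ is symmetric. This identifies $S^2W^\vee$ with an open subset of $LG(N)$, equivariantly for $SL(W)$, and $\theta$ acts by $x\mapsto x^{-1}$.

Let $B\subset SL(W)$ be the group of block diagonal matrices. Then $B=SL_2^3\cdot T$, where $T$ is the torus of block scalar matrices $(t_1,t_2,t_3)$ with $t_1t_2t_3=1$. The group $\mathfrak S_3$ permutes the $W_j$ and commutes with $\theta$. We put
\[
\Pi=\mathfrak S_3\times\langle\theta\rangle,\qquad \tH=B\rtimes\Pi,\qquad \hH=\tH/\{\pm1\},\qquad H=\tH/\mu_6 .
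\]
A superscript $+$ means that $\theta$ is omitted. Thus $G^+=PGL(W)$, $\Pi^+=\mathfrak S_3$ and $\tH^+=\tH\cap SL(W)$.

Finally, we define a representation $N'=N'_1\oplus N'_2\oplus N'_3$ of $\tH$. It is the space $N$ with the same action of $SL_2^3\rtimes\Pi$, but $t\in T$ acts on $N'$ as $t^{-3}$ acts on $N$. This is consistent because $t^{-3}=t$ on $T\cap SL_2^3$. The subgroup $\mu_3$ acts trivially on $N'$. So $V$ and $N'$ give odd bundles on $H$-torsors, while $V$, $N'$ and $N$ give odd bundles on $\hH$-torsors.

\subsection{A normal form}

\begin{lem}\label{normal form}
The natural map $G\times^{H}IG(2,V_0)=G^+\times^{H^+}IG(2,V_0)\to IG(2,V)$ is birational.
\end{lem}

\begin{proof}
The space $G/H=G^+/H^+$ parametrizes unordered decompositions of $W$ into three planes. Source and target are irreducible of dimension $24+11=35$. So it suffices to show that a general $P\in IG(2,V_0)$ determines the decomposition.

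For $\{i,j,k\}=\{1,2,3\}$ consider the contraction
\[
c_k\colon W_i^\vee\otimes W_j^\vee\to\Hom(P,W_k).
\]
For general $P$ all three maps are bijective. Indeed, in the standard basis of $V_0=(\C^2)^{\otimes3}$ take the span of
\[
a e_{000}+b e_{011}+c e_{101}+d e_{110}\quad\text{and}\quad a e_{111}+b e_{100}+c e_{010}+d e_{001}.
\]
It is isotropic if $a^2+b^2+c^2+d^2=0$. Up to sign, the three determinants are $(a^2-d^2)(b^2-c^2)$ and the two similar products. They are nonzero when the four squares are distinct.

Now let $X\in\mathfrak{sl}(W)$ annihilate $P$. For $i\neq j$, its component in $\Hom(W_i,W_j)$ maps $V_0$ to $\omega_j\wedge W_k$, and on $P$ this map is given by $c_k$. These six targets are independent of each other and of $V_0$, so $X$ is block diagonal. Write $X=(t_j+X_j)_j$ with $\sum t_j=0$ and $X_j\in\mathfrak{sl}(W_j)$. The scalar part annihilates $V_0$. Hence $(X_j)_j$ annihilates $P$ and commutes with the isomorphisms $c_k$. Taking traces of squares gives
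\[
\tr X_i^2+\tr X_j^2=\tr X_k^2\qquad(k=1,2,3),
\]
so all the $X_j$ are nilpotent.

Therefore the semisimple elements of $\mathfrak{sl}(W)$ annihilating $P$ are exactly those of $\operatorname{Lie}T$. If $P\subset W_1'\wedge W_2'\wedge W_3'$ for a second decomposition, its torus is consequently equal to $T$, and the two decompositions agree.
\end{proof}

\subsection{Generic stabilizers}
Let $\mathbb L\subset Sp(N)$ be generated by $\Pi$ and by $\prod GL(W_j)$, where $g$ acts by $(g,\theta(g))$.

\begin{lem}\label{free}
\begin{enumerate}
\item The stabilizer in $\mathbb L$ of a general point of $IG(2,N)$ is $\{\pm1\}$.
\item The group $H$ acts generically freely on $IG(2,V')$.
\item The group $\hH$ acts generically freely on $LG(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inclusion of a general isotropic plane $P'$ has six bijective components $f_j^\pm\colon P'\to W_j$. Write the bilinear form $\epsilon(f_j^+u,f_j^-v)$ on $P'$ as $a_j+s_j$, with $a_j$ skew and $s_j$ symmetric. Isotropy means $\sum a_j=0$, and otherwise these forms are general. They are unchanged by $\prod GL(W_j)$ and permuted by $\mathfrak S_3$, while $\theta$ changes the sign of all the $s_j$.

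An element of the stabilizer thus induces $h\in GL(P')$ with $h^*a_j=a_{\pi(j)}$ and $h^*s_j=\pm s_{\pi(j)}$, where $(\pi,\pm)$ records its image in $\Pi$. The ratios $\det s_j/\det a_j$ are distinct, so $\pi=1$, and then $\det h=1$. The $s_j$ form a basis of $S^2P'^\vee$, on which $h$ has determinant $1$. So the sign is $+$ and $h=\pm1$. As the $f_j^\pm$ are bijective, the element is $\pm1$.

(2) Identify $V'$ with $N$ by the isometry
\begin{equation}\label{identify}
w\wedge\omega_{j+1}+w'\wedge\omega_{j+2}\mapsto(w,w')\qquad(w,w'\in W_j).
\end{equation}
Then $\tH$ acts on $V'$ through $\mathbb L$, a transposition $\tau$ acting as $\tau\theta$. An element acting as a scalar preserves the six summands, so it is some $(g_j)\in B$. Then $g_j\det g_i$ is the same scalar for all $i\neq j$, which forces $(g_j)\in\mu_6$. Now apply (1).

(3) The function $\det x$ is invariant under $SL(W)$ and is inverted by $\theta$. So the stabilizer of a general quadratic form $q$ lies in $\tH^+$. The three numbers
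\[
\frac{\det(q|_{W_i\oplus W_j})}{\det(q|_{W_i})\det(q|_{W_j})}
\]
are distinct, so the stabilizer lies in $B$. An element $(g_j)$ of it commutes with the $q$-orthogonal projections $W_1\to W_2$ and $W_1\to W_3$, which are bijective. Hence $g_1$ preserves $q|_{W_1}$ and the pullbacks of $q|_{W_2}$ and $q|_{W_3}$. These are three general binary forms, so $g_1=\pm1$ and $g_2=g_3=g_1$.
\end{proof}

\section{A relation in the Witt group}\label{section witt}

\begin{prop}\label{witt}
Let $\xi$ be a torsor over $F$ under $\hH$ or $H$, such that $\tw IG(2,V_0)$ has an $F$-point. Then $q_V$ is Witt equivalent to $q_{N'}$. In the case of $\hH$ it is also Witt equivalent to $q_N$.
\end{prop}

We use the following results on quadratic forms; see \cite[Chapters III, VII and X]{Lam} and \cite{Merkurjev}.
\begin{itemize}
\item The Witt group of $F$ injects into that of any extension of odd degree (Springer). The transfer of a hyperbolic form is hyperbolic.
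\item An isotropic Pfister form is hyperbolic. A Pfister form $\pf{a_1,\dots,a_n}$ is determined by its class $\{a_1,\dots,a_n\}\in I^nF/I^{n+1}F$ (Arason--Pfister).
\item Sending $\{a,b\}$ to the quaternion algebra $(a,b)$ identifies $I^2F/I^3F$ with $\Br(F)[2]$ (Merkurjev).
\item Two quaternion algebras whose product is not a division algebra can be written with the same first entry (Albert). If $(a,x)\cong(b,y)$, there is an $m$ such that this algebra is isomorphic to both $(a,m)$ and $(b,m)$ (the common slot lemma).
\end{itemize}
Since $-1$ is a square, we have $\{a,a\}=0$, and two forms are Witt equivalent exactly when their sum is hyperbolic.

If the tensor product of quaternion algebras $Q_0,\dots,Q_3$ is split, the product of their conjugations is adjoint to a $16$-dimensional quadratic form $\varphi(Q_0,\dots,Q_3)$, defined up to a scalar. It is known that this form is similar to a Pfister form \cite{BPQ,Becher}. We need to compare two such forms.

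\begin{lem}\label{quaternions}
Let $Q_0,\dots,Q_3,R_1,R_2,R_3$ be quaternion algebras such that $[R_j]=[Q_0]+[Q_j]$ and $[R_1]+[R_2]+[R_3]=0$. Then $\varphi(Q_0,Q_1,Q_2,Q_3)$ and $\varphi(Q_0,Q_1,R_2,R_3)$ are similar to the same Pfister form.
\end{lem}

\begin{proof}
Each of the products $Q_0\otimes Q_1$, $Q_2\otimes Q_3$, $R_2\otimes R_3$ has class $[R_1]$. By Albert's theorem and the common slot lemma we can write
\begin{gather*}
Q_0=(d,\delta),\quad Q_1=(d,\delta l),\qquad Q_2=(b,\beta),\quad Q_3=(b,\beta m),\\
R_2=(a,\alpha),\quad R_3=(a,\alpha m),\qquad R_1=(d,l)=(b,m)=(a,m).
\end{gather*}
Let $\tau_b$ be an orthogonal involution of $R_1$ having a skew element of square $b$; it is unique up to conjugation. Let $\Ad$ denote the algebra with involution adjoint to a form.

Let $i,j$ and $i',j'$ be the standard generators of $Q_2$ and $Q_3$. The pairs $(ii',j)$ and $(i',jj')$ generate commuting quaternion subalgebras stable under the involution. The first is split, with skew element $j$. The second is $(b,m)$, with skew element $i'$. Hence, as algebras with involution,
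\[
Q_2\otimes Q_3\cong\Ad\pf{\beta}\otimes(R_1,\tau_b),\qquad\text{and likewise}\qquad Q_0\otimes Q_1\cong\Ad\pf{\delta}\otimes(R_1,\tau_d).
\]

Next write $R_1=(b,n)=(d,n)$. Take the corresponding generators $i,j$ of $(R_1,\tau_b)$ and $i',j'$ of $(R_1,\tau_d)$, with $i,i'$ skew and $j,j'$ symmetric. The pairs $(i,jj')$ and $(j',ii')$ generate commuting split subalgebras, with skew elements $i$ and $j'ii'$. Hence
\[
(R_1,\tau_b)\otimes(R_1,\tau_d)\cong\Ad\pf{b,nbd},\qquad \{b,nbd\}=[R_1]+\{b,d\}=\{b,md\}.
\]

So $\varphi(Q_0,Q_1,Q_2,Q_3)$ is similar to a Pfister form of class $\{\beta,\delta,b,md\}=[Q_2]\cdot\{\delta,md\}$. In the same way, $\varphi(Q_0,Q_1,R_2,R_3)$ is similar to a Pfister form of class $[R_2]\cdot\{\delta,md\}$. The sum of these classes is $[Q_0]\cdot\{\delta,md\}=\{d,\delta,\delta,md\}=0$.
\end{proof}

For a character $\chi$ of $T$, let $E_\chi$ be the hyperbolic plane on which $T$ acts with weights $\chi^{\pm1}$ and $\theta$ exchanges the two weight vectors. As symplectic representations of $SL_2^3\times(T\rtimes\langle\theta\rangle)$,
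\begin{equation}\label{tensor}
N_j=W_j\otimes E_{t_j},\qquad N_j'=W_j\otimes E_{t_j^3},\qquad V_j=W_j\otimes E_{t_{j+1}/t_{j+2}},
\end{equation}
where only $SL_2^3$ acts on the first factors.

\begin{lem}\label{split case}
Let $\xi$ be a quaternionic torsor under $(B\rtimes\langle\theta\rangle)/\{\pm1\}$. Then the four forms $q_{V_0}$ and $q_{V_j\oplus N_j}$, $j=1,2,3$, are similar to the same Pfister form.
\end{lem}

\begin{proof}
Let $\partial\xi=[Q_0]$. The spaces $W_j$ and $E_{t_j}$ in \eqref{tensor} are projective representations of the group. They define quaternion algebras $Q_j=\tw\End(W_j)$ and $R_j=\tw\End(E_{t_j})$. Since $N_j$ and $V_0$ are odd,
\[
[Q_j]+[R_j]=[Q_0]=[Q_1]+[Q_2]+[Q_3].
\]
So the hypotheses of Lemma \ref{quaternions} hold. The form $q_{V_0}$ is similar to $\varphi(Q_0,Q_1,Q_2,Q_3)$.

We have $E_{t_2}\otimes E_{t_3}\cong E_{t_2/t_3}\oplus E_{t_1}$. The product of the determinant forms of the two factors is an invariant quadratic form on the left side. The two summands on the right are irreducible and not isomorphic, so after rescaling them the isomorphism is an isometry. Hence $V_1\oplus N_1\cong W_1\otimes E_{t_2}\otimes E_{t_3}$, with the product of the three determinant forms. It follows that $q_{V_1\oplus N_1}$ is similar to $\varphi(Q_0,Q_1,R_2,R_3)$. We conclude by Lemma \ref{quaternions} and by symmetry in the indices.
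\end{proof}

\begin{proof}[Proof of Proposition \ref{witt}]
The torsor is quaternionic and $q_{V_0}$ is isotropic. By Springer's theorem we may pass to extensions of odd degree. The obstruction to lifting an $H$-torsor to $\hH$ lies in $H^2(F,\tw\mu_3)$. It vanishes over the fixed field of a Sylow pro-$2$ subgroup of the absolute Galois group, hence over a finite extension of odd degree. So we may assume that $\xi$ is an $\hH$-torsor.

The image of $\xi$ in $\mathfrak S_3$ defines a cubic \'etale algebra. After an extension of degree $1$ or $3$, this algebra is $F\times\Delta$, and $\xi$ reduces to the stabilizer of the index $1$. If $\Delta$ is split, statements over $\Delta$ below are to be read on each factor.

Over $\Delta$, Lemma \ref{split case} applies. As $q_{V_0}$ is isotropic, $q_{V_2\oplus N_2}$ is hyperbolic over $\Delta$. Its transfer to $F$ is the form of $V_2\oplus N_2\oplus V_3\oplus N_3$, which is therefore hyperbolic.

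The remaining part of $V\oplus N$ is
\[
Z=V_0\oplus V_1\oplus N_1=\bigl(W_1\otimes\wedge^2W_{23}\bigr)\oplus N_1,\qquad W_{23}=W_2\oplus W_3 .
\]
It is a representation of the larger group
\[
J=\bigl(SL(W)\cap(GL(W_1)\times GL(W_{23}))\bigr)\rtimes\langle\theta\rangle .
\]
Let $\xi$ also denote the induced torsor under $J/\{\pm1\}$. We claim that it reduces to $(B\rtimes\langle\theta\rangle)/\{\pm1\}$ over $F$.

Indeed, $J/(B\rtimes\langle\theta\rangle)$ is the open orbit of the point $(W_2,W_2)$ in $G(2,W_{23})^2$, the variety of pairs of planes in the two summands of $N_2\oplus N_3=W_{23}\oplus W_{23}$. Projection to the summands gives a dominant equivariant map
\[
G(2,N_2\oplus N_3)\dashrightarrow G(2,W_{23})^2 .
\]
The twist of the source is rational by Lemma \ref{jacobson}(1). So the twist of the open orbit has an $F$-point, and the claim follows from (T2).

Apply Lemma \ref{split case} to this new reduction. It gives $q_Z\cong\lambda\pi\perp\lambda'\pi$ with $\pi$ a Pfister form, so $q_Z$ is itself similar to a Pfister form. It contains the original isotropic form $q_{V_0}$, hence it is hyperbolic. We have shown that $q_V\perp q_N$ is hyperbolic.

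It remains to compare $N$ with $N'$. The plane $E=E_{t_1^2}$ is an orthogonal representation of the stabilizer in $\hH$ of the index $1$, with the transposition acting trivially. By \eqref{tensor},
\[
N_1\otimes E\cong N_1\oplus N_1',\qquad N_1\otimes\det E\cong N_1 .
\]
Write $\tw E=\langle c,ca\rangle$. The second isomorphism gives $aq_{N_1}\cong q_{N_1}$, and the first then shows that $q_{N_1}\perp q_{N_1'}$ is hyperbolic. The same holds for the index $2$ over $\Delta$. Taking the transfer, we conclude that $q_N\perp q_{N'}$ is hyperbolic.
\end{proof}

\section{Two actions of a torus}\label{section torus}

Put $Y=IG(2,V_0)\times IG(2,V')$.

\begin{prop}\label{swap}
We have $(Y\times LG(N'))/\tH\sim(Y\times LG(N))/\tH$. The same holds for $\tH^+$.
\end{prop}

The two actions differ only on $T$, and we place both in a larger torus. Let $\TT_V$ and $\TT_N$ be two copies of $\Gm^3$. An element $\rho\in\TT_N$ acts on $N_j$ by $(\rho_j,\rho_j^{-1})$, and $\sigma\in\TT_V$ acts on $V'$ in the same way through \eqref{identify}. The group $\Pi$ acts on both tori. The element $\theta$ acts by inversion. The group $\mathfrak S_3$ permutes the coordinates, and on $\TT_V$ the odd permutations also invert them.

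Let $U_V,U_N$ be the diagonal subtori, and let $T_V,T_N$ be the subtori where the product of the coordinates is $1$. The formula
\[
\phi(x)_j=x_{j+1}/x_{j+2}
\]
defines $\Pi$-equivariant homomorphisms $\TT_N\to\TT_V$ and $\TT_V\to\TT_N$. They induce isomorphisms $\TT_N/U_N\cong T_V$ and $\TT_V/U_V\cong T_N$, and
\begin{equation}\label{minus three}
\phi^2(t)=t^{-3}\quad\text{on $T_V$ and on $T_N$}.
\end{equation}

Given a $\Pi$-torsor over a field $F$, we denote the twisted tori by the same letters. The torsor corresponds to a cubic \'etale algebra $L$ and a quadratic \'etale algebra $K$, and
\[
\TT_N=\{\rho\in(L\otimes K)^\times\mid\rho\bar\rho=1\},\qquad T_N=\{\rho\in\TT_N\mid\Nm\rho=1\},
\]
where $\Nm$ is the norm from $L\otimes K$ to $K$. The torus $\TT_V$ has the same description with another quadratic algebra. By Hilbert's Theorem 90, the group $H^1$ of each of $\TT_V,\TT_N,U_V,U_N$ is killed by $2$, over every extension of $F$.

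The next lemma is an explicit form of the Sarkisov link of a sextic del Pezzo surface at a point of degree $2$; compare \cite{KY}.

\begin{lem}\label{link}
Let $S$ be a $T_N$-torsor over $F$ whose class has order a power of $2$. Then $S$ is birational to the $T_V$-torsor $\phi_*S$.
\end{lem}

\begin{proof}
The $\TT_N$-torsor induced by $S$ has the form $\mathcal R=\{\rho\bar\rho=c\}$ with $c\in L^\times$. Inside it, $S$ is given by $\Nm\rho=s$ for some $s\in K^\times$ with $s\bar s=\Nm c$. Moreover $\phi_*S=\mathcal R/U_N$.

The class of $s$ in $K^\times/\Nm(L\otimes K)^\times$ depends additively on $[S]$. This group is killed by $3$, so $s$ is a norm. Rescaling $\rho$, we may assume that $s=1$ and $\Nm c=1$. Rescaling again by a general element of $L$ of norm $1$, we may assume that $c-1$ is invertible.

Put $y=(\rho-c)/(\rho-1)$. From $\bar\rho=c/\rho$ we get $y\bar y=c$, so $\rho\mapsto y$ is a birational involution of $\mathcal R$. Over $\overline F$, the variety $\mathcal R$ is $\Gm^3$ with coordinates $y_1,y_2,y_3$, and $U_N$ acts by scaling. The transform of $S$ is the surface $\prod(y_j-c_j)=\prod(y_j-1)$. Since $c_1c_2c_3=1$, this equation reads
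\[
\sum_j(1-c_j)\,y_{j+1}y_{j+2}=\sum_j(1-c_j^{-1})\,y_j .
\]
The two sides are nonzero forms of degrees $2$ and $1$. So the surface meets a general $U_N$-orbit in exactly one point, and it maps birationally onto $\mathcal R/U_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{swap}]
We treat $\tH$; for $\tH^+$ replace $\Pi$ by $\Pi^+$ throughout. The group
\[
\mathbb G=(SL_2^3\times\TT_V\times\TT_N)\rtimes\Pi
\]
acts on $\Theta=Y\times LG(N)$. An element $t\in T$ acts trivially on $V_0$ and as $\phi(t)$ on $V'$. By \eqref{minus three}, the two varieties in the statement are the quotients of $\Theta$ by $(SL_2^3\times T_i)\rtimes\Pi$ for $i=1,2$, where
\[
T_1=\{(\sigma,\phi(\sigma))\mid\sigma\in T_V\},\qquad T_2=\{(\phi(\rho),\rho)\mid\rho\in T_N\}.
\]

The elements $(e,\pm e,\pm e)$ with $e\in\{\pm1\}^3$ act trivially on $\Theta$, and they form the stabilizer of a general point. Indeed, by Lemma \ref{free}(1) an element of this stabilizer acts on $V'$ as $\pm1$, so it is of the form $(e,\pm e,\rho)$. It fixes a general quadratic form on $W$ only if $\rho=\pm e$. Hence $\mathbb S\rtimes\Pi$ acts generically freely on $\Theta/SL_2^3$, where
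\[
\mathbb S=(\TT_V\times\TT_N)/\{(e,\pm e)\}.
\]
Let $F=\C(\Theta)^{\mathbb G}$, and twist all tori by the resulting $\Pi$-torsor over $F$. The generic fiber $\mathcal T$ of $\Theta/(SL_2^3\rtimes\Pi)\dashrightarrow\Theta/\mathbb G$ is an $\mathbb S$-torsor. We must show that $\mathcal T/T_1\sim\mathcal T/T_2$ over $F$.

Consider the homomorphisms
\begin{align*}
p_1&\colon\mathbb S\to T_V,&(\sigma,\rho)&\mapsto\phi(\rho)\,\phi^2(\sigma)^{-1},\\
p_2&\colon\mathbb S\to T_N,&(\sigma,\rho)&\mapsto\phi(\sigma)\,\phi^2(\rho)^{-1},\\
\nu&\colon\mathbb S\to U_V\times U_N,&(\sigma,\rho)&\mapsto\bigl((\sigma_1\sigma_2\sigma_3)^2,(\rho_1\rho_2\rho_3)^2\bigr).
\end{align*}
They are well defined because $\phi(e)=\pm e$. Put $S_i=p_{i*}\mathcal T$ and $C=\nu_*\mathcal T$.

The kernel of $p_i$ is generated by $T_i$ and $U_V\times U_N$. So $\mathcal T/T_i\to S_i$ is a torsor under the image of $U_V\times U_N$ in $\mathbb S/T_i$. This image is $U_V/\mu_6\times U_N/\mu_2$ for $i=1$, and $U_V/\mu_2\times U_N/\mu_6$ for $i=2$. We identify it with $U_V\times U_N$ by the power maps.

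The homomorphism $\nu$ is trivial on $T_i$. On the image just described it becomes $(u,v)\mapsto(u,v^3)$ for $i=1$ and $(u,v)\mapsto(u^3,v)$ for $i=2$. Both maps induce the identity on $H^1$. Hence the generic fiber of $\mathcal T/T_i\to S_i$ is isomorphic to $C_{F(S_i)}$, and
\[
\mathcal T/T_i\sim S_i\times C\qquad(i=1,2).
\]

It remains to see that $S_1\sim S_2$. By \eqref{minus three},
\[
p_1\cdot(\phi\circ p_2)=\phi(\rho^2)^2,\qquad p_2\cdot(\phi\circ p_1)=\phi(\sigma^2)^2 .
\]
Here $\rho^2$ and $\sigma^2$ are homomorphisms from $\mathbb S$ to $\TT_N$ and $\TT_V$, whose $H^1$ is killed by $2$. Therefore
\[
[S_1]=-\phi_*[S_2],\qquad [S_2]=-\phi_*[S_1]=-3[S_2].
\]
So $4[S_2]=0$, and Lemma \ref{link} gives $S_2\sim\phi_*S_2$. Torsors with opposite classes are isomorphic as varieties, hence $S_2\sim S_1$.
\end{proof}

\section{Pencils and quadrics}\label{section pairs}

We now consider the $21$-dimensional quotients
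\[
\X=(IG(2,V)\times LG(N))/\tG,\qquad \X^+=(IG(2,V)\times LG(N))/SL(W).
\]

\begin{prop}\label{pairs}
The varieties $\X\times\PP^{18}$ and $\X^+\times\PP^{18}$ are rational.
\end{prop}

This follows from the next two lemmas.

\begin{lem}
The varieties $\X$ and $\X^+$ are birational.
\end{lem}

\begin{proof}
Let $x_0$ be $\operatorname{diag}(1,-1)$ on each $W_j$, and let $q_0(w,v)=\epsilon(w,x_0v)$. The Hodge star $*=\iota\circ\wedge^3x_0$ of $q_0$ satisfies $*^2=1$, and $\eta(a,*b)=(\wedge^3q_0)(a,b)$ is symmetric. Hence $u+*$ is a symplectic similitude for every scalar $u\neq\pm1$. For $h\in O(q_0)$ we have $h*h^{-1}=\det(h)\,*$.

The $SL(W)$-orbit of any nondegenerate quadratic form meets the curve $\{\kappa x_0\mid\kappa\in\Gm\}$. The elements taking one point of this curve to another are the $\zeta h$ with $h\in O(q_0)$ and $\zeta^6=\det h$. They multiply $\kappa$ by $\zeta^{-2}$. Dividing first by $\mu_6$ and putting $u=\kappa^3$, we obtain
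\[
\X^+\sim(IG(2,V)\times\Gm)/PO(q_0),\qquad h\cdot(P,u)=(hP,\det(h)u).
\]
The element $g=\sqrt{-1}\,x_0\in SL(W)$ fixes the curve pointwise. So $\theta g$ acts by
\[
s(P,u)=(*P,u^{-1}),
\]
and $\X$ is birational to the further quotient by $s$.

Consider the rational self-map
\[
\Phi(P,u)=\bigl((u+*)P,\;u+u^{-1}\bigr)
\]
of $IG(2,V)\times\Gm$. It has degree $2$. It is $s$-invariant, because $(u^{-1}+*)*=u^{-1}(u+*)$. It is $PO(q_0)$-equivariant, because $h(u+*)h^{-1}=\det(h)(\det(h)u+*)$. Thus $\Phi$ identifies the quotient by $s$, birationally and equivariantly, with $IG(2,V)\times\Gm$ itself.
\end{proof}

\begin{lem}
The variety $\X^+\times\PP^{18}$ is rational.
\end{lem}

\begin{proof}
By Lemma \ref{normal form}, $\X^+\sim(IG(2,V_0)\times S^2W^\vee)/\hH^+$. This action is generically free by Lemma \ref{free}(3), and its torsor is quaternionic. So the twist of $G(2,W)$ is rational.

The group $\hH^+$ has a dense orbit on $G(2,W)$, that of the diagonal in $W=(\C^2)^3$. Its stabilizer is $\Gamma=PGL_2\times\mu_3\times\mathfrak S_3$. Hence
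\[
\X^+\times\PP^8\sim(IG(2,V_0)\times S^2W^\vee\times G(2,W))/\hH^+\sim(IG(2,V_0)\times S^2W^\vee)/\Gamma .
\]
Let the three factors of $\Gamma$ act in the standard way on the three summands of $R=\mathfrak{sl}_2^{\oplus2}\oplus\C\oplus\C^3$. This $10$-dimensional representation is generically free, and its ring of invariants is a polynomial ring. By (T1),
\[
\X^+\times\PP^{18}\sim(IG(2,V_0)\times S^2W^\vee\times R)/\Gamma .
\]
The generic fiber of the right side over $R/\Gamma$ is the product of a vector space and $\tw IG(2,V_0)$, for a $\Gamma$-torsor $\xi$. By (T3) it suffices to find a rational point on the latter.

Every quaternion algebra has a standard basis. So $\xi$ reduces to $(\Z/2)^2\times\mu_3\times\mathfrak S_3$, where $(\Z/2)^2$ is the image of the quaternion group of order $8$ in $SL_2$. On the symplectic subspace $S^3\C^2\subset V_0$, the group $\mu_3\times\mathfrak S_3$ acts by scalars. As a representation of the quaternion group, this subspace is $\C^2\otimes M$, where $M$ is a quadratic plane with trivial action. An isotropic line of $M$ gives a fixed point in $IG(2,V_0)$, hence a rational point of the twist.
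\end{proof}

\begin{rem}\label{nonlinear}
The sign changes in a $q_0$-orthonormal basis of $W$, together with $*$, generate a subgroup $(\Z/2)^6\subset G$. A subspace of $V$ stable under this subgroup is spanned by monomials $e_I$, and contains the complementary monomial along with each $e_I$. So the subgroup has no fixed point on $LG(V)$. For a finite abelian group, the existence of a fixed point passes along equivariant rational maps from smooth to complete varieties \cite[Proposition A.2]{RY}. Hence no linear representation of $G$ admits an equivariant rational map to $LG(V)$.
\end{rem}

\section{The proof of Theorem \ref{main}}\label{proof}

We first identify $\M$. Let $\Lambda$ be the primitive second cohomology lattice of a double EPW sextic, and $\Omega_\Lambda$ its period domain. The subgroup $\widetilde O(\Lambda)\subset O(\Lambda)$ acting trivially on the discriminant group has index $2$. We use the following results.
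\begin{itemize}
\item[(a)] The period map of double EPW sextics $LG(V)/PGL(W)\dashrightarrow\Omega_\Lambda/\widetilde O(\Lambda)$ is birational \cite[Introduction]{OG15}.
\item[(b)] It transforms the duality $A\mapsto\iota(A)$ into the involution induced by $O(\Lambda)/\widetilde O(\Lambda)$, which is not the identity \cite{OG08}.
\item[(c)] The stabilizer in $PGL(W)$ of a very general, hence of a general, $A$ is trivial \cite[Proposition B.9]{DK18}.
\item[(d)] For general $A$, the primitive second integral cohomology of $Y_A$ is Hodge isometric to that of the double EPW sextic of $A$ \cite[Theorem 1.1]{KKM}.
\end{itemize}
The next lemma is known; compare \cite[Section 5]{IKKR}.

\begin{lem}\label{moduli}
The group $G$ acts generically freely on $LG(V)$, and $\M\sim LG(V)/G\sim\Omega_\Lambda/O(\Lambda)$.
\end{lem}

\begin{proof}
Generic freeness and the second equivalence follow from (a), (b) and (c). An element $g\in G$ carries $D_2^A$ to $D_2^{gA}$. The sixfold $Y_A$ is simply connected and ramified over $D_2^A$ in codimension $3$. So it is the normalization of $D_2^A$ in the universal cover of the smooth locus, and $Y_A\cong Y_{gA}$ as polarized varieties. We obtain a map $LG(V)/G\dashrightarrow\M$. It is dominant by \cite[Theorem 1.1 and Section 5]{IKKR}, and generically injective by (d).
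\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat $G$. For $PGL(W)$ the argument is the same, with a superscript $+$ on the groups and on $\X$.

The tautological bundle on $LG(V)$ is odd of rank $10$, so the generic $G$-torsor is quaternionic. By Lemma \ref{jacobson}(1), the quotient by $G$ of the variety of flags $P\subset A$, with $P$ a plane, is birational to $(LG(V)/G)\times\PP^{16}$. By Lemma \ref{normal form} it is also birational to $X/H$, where
\[
X=\{(P,A)\in IG(2,V_0)\times LG(V)\mid P\subset A\}.
\]
This variety is irreducible of dimension $11+36=47$.

Next, recall that $Y=IG(2,V_0)\times IG(2,V')$, and let
\[
X'=\{(P,P',A)\in Y\times LG(V)\mid P\oplus P'\subset A\}.
\]
This is the bundle $LG(Z)$ over $Y$, where $Z=(P\oplus P')^\perp/(P\oplus P')$ has rank $12$. So $X'$ is irreducible of dimension $11+19+21=51$.

For $(P,A)\in X$, both $A$ and $V'$ lie in the $18$-dimensional space $P^\perp$, so $\dim A\cap V'\geq4$. The fiber of $X'\to X$ is $G(2,A\cap V')$. Comparing dimensions shows that $\dim A\cap V'=4$ in general. A second application of Lemma \ref{jacobson}(1) gives
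\begin{equation}\label{step1}
(LG(V)/G)\times\PP^{20}\sim(X/H)\times\PP^4\sim X'/H .
\end{equation}

By Lemma \ref{free}(2), $H$ acts generically freely on $Y$. Its torsor satisfies the hypothesis of Proposition \ref{witt}, so $q_V$ is Witt equivalent to $q_{N'}$. It is also Witt equivalent to $q_Z$, by the definition of $Z$. The forms $q_Z$ and $q_{N'}$ both have dimension $24$, hence they are isometric. By Lemma \ref{jacobson}(3) and Proposition \ref{swap},
\begin{equation}\label{step2}
X'/H\sim(Y\times LG(N'))/H\sim(Y\times LG(N))/\hH .
\end{equation}

By Lemma \ref{free}(3), $\hH$ acts generically freely on $IG(2,V_0)\times LG(N)$. By Lemma \ref{normal form} the quotient is birational to $\X$. For the corresponding torsor $\xi$, both $\tw IG(2,V_0)$ and $\tw LG(N)$ have rational points. So $q_N$ is hyperbolic, and by Proposition \ref{witt} so is $q_V$.

The $40$-dimensional form $q_V$ thus has a totally isotropic subspace of dimension $20$. Its $24$-dimensional subform $q_{V'}$ is therefore isotropic. By Lemma \ref{jacobson}(2) and (T3), $\tw IG(2,V')$ is rational, and
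\begin{equation}\label{step3}
(Y\times LG(N))/\hH\sim\X\times\PP^{19}.
\end{equation}
The right side is rational by Proposition \ref{pairs}. The theorem follows from \eqref{step1}, \eqref{step2}, \eqref{step3} and Lemma \ref{moduli}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{series}]
The second cohomology lattice of a manifold of $K3^{[m+1]}$-type is the orthogonal complement of a primitive vector $v$ of square $2m$ in the unimodular Mukai lattice. Let $h$ be the polarization. Since $h$ has divisibility $m$, the lattice $\Z v\oplus\Z h$ has index $m$ in its saturation. The saturation is then even and positive definite of rank $2$ and discriminant $4$, so it is $\langle2\rangle\oplus\langle2\rangle$. Its primitive embedding in the Mukai lattice is unique up to isometry. Hence the primitive cohomology lattice does not depend on $m$, and it equals $\Lambda$.

By \cite[Theorem 1.10 and Lemma 9.2]{Markman}, $\mathcal N$ is a dense open subset of the quotient of a component of $\Omega_\Lambda$ by the group of monodromy operators fixing $h$. The monodromy operators are the orientation preserving isometries that act by $\pm1$ on the discriminant group. So this group contains all orientation preserving elements of $\widetilde O(\Lambda)$. It follows that $\mathcal N$ is birational to $\Omega_\Lambda/\widetilde O(\Lambda)$ or to $\Omega_\Lambda/O(\Lambda)$. By (a) and Lemma \ref{moduli}, these are the two quotients in Theorem \ref{main}.
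\end{proof}

\begin{thebibliography}{LLSvS17}

\bibitem[BD85]{BD}
A.~Beauville and R.~Donagi.
\newblock La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 301:703--706, 1985.

\bibitem[Bec08]{Becher}
K.~J. Becher.
\newblock A proof of the Pfister factor conjecture.
\newblock {\em Invent. Math.}, 173:1--6, 2008.

\bibitem[Bor91]{Borel}
A.~Borel.
\newblock {\em Linear algebraic groups}.
\newblock Second edition, Springer, 1991.

\bibitem[BPQ03]{BPQ}
E.~Bayer-Fluckiger, R.~Parimala, and A.~Qu\'eguiner-Mathieu.
\newblock Pfister involutions.
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.}, 113:365--377, 2003.

\bibitem[DK18]{DK18}
O.~Debarre and A.~Kuznetsov.
\newblock Gushel--Mukai varieties: classification and birationalities.
\newblock {\em Algebr. Geom.}, 5:15--76, 2018.

\bibitem[DK20]{DK20}
O.~Debarre and A.~Kuznetsov.
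\newblock Double covers of quadratic degeneracy and Lagrangian intersection loci.
\newblock {\em Math. Ann.}, 378:1435--1469, 2020.

\bibitem[Don77]{Donagi}
R.~Donagi.
\newblock On the geometry of Grassmannians.
\newblock {\em Duke Math. J.}, 44:795--837, 1977.

\bibitem[DR15]{DR}
A.~Duncan and Z.~Reichstein.
\newblock Versality of algebraic group actions and rational points on twisted varieties.
\newblock {\em J. Algebraic Geom.}, 24:499--530, 2015.

\bibitem[DV10]{DV}
O.~Debarre and C.~Voisin.
\newblock Hyper-K\"ahler fourfolds and Grassmann geometry.
\newblock {\em J. Reine Angew. Math.}, 649:63--87, 2010.

\bibitem[GHS07]{GHS}
V.~Gritsenko, K.~Hulek, and G.~K. Sankaran.
\newblock The Kodaira dimension of the moduli of $K3$ surfaces.
\newblock {\em Invent. Math.}, 169:519--567, 2007.

\bibitem[IKKR19]{IKKR}
A.~Iliev, G.~Kapustka, M.~Kapustka, and K.~Ranestad.
\newblock EPW cubes.
\newblock {\em J. Reine Angew. Math.}, 748:241--268, 2019.

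\bibitem[IR01]{IR}
A.~Iliev and K.~Ranestad.
\newblock $K3$ surfaces of genus 8 and varieties of sums of powers of cubic fourfolds.
\newblock {\em Trans. Amer. Math. Soc.}, 353:1455--1468, 2001.

\bibitem[Kat90]{Katsylo}
P.~I. Katsylo.
\newblock Stable rationality of fields of invariants of linear representations of the groups $PSL_6$ and $PSL_{12}$.
\newblock {\em Math. Notes}, 48:751--753, 1990.

\bibitem[KKM22]{KKM}
G.~Kapustka, M.~Kapustka, and G.~Mongardi.
\newblock EPW sextics vs EPW cubes.
\newblock {\em arXiv:2202.00301}, 2022.

\bibitem[KY25]{KY}
E.~Kurz and E.~Yasinsky.
\newblock Birational geometry of sextic del Pezzo surfaces.
\newblock {\em arXiv:2507.21737}, 2025.

\bibitem[Lam05]{Lam}
T.~Y. Lam.
\newblock {\em Introduction to quadratic forms over fields}.
\newblock Amer. Math. Soc., 2005.

\bibitem[LLSvS17]{LLSvS}
C.~Lehn, M.~Lehn, C.~Sorger, and D.~van Straten.
\newblock Twisted cubics on cubic fourfolds.
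\newblock {\em J. Reine Angew. Math.}, 731:87--128, 2017.

\bibitem[Mar11]{Markman}
E.~Markman.
\newblock A survey of Torelli and monodromy results for holomorphic-symplectic varieties.
\newblock In {\em Complex and differential geometry}, pages 257--322. Springer, 2011.

\bibitem[Mer81]{Merkurjev}
A.~S. Merkurjev.
\newblock On the norm residue symbol of degree $2$.
\newblock {\em Dokl. Akad. Nauk SSSR}, 261:542--547, 1981.

\bibitem[Muk92]{Mukai}
S.~Mukai.
\newblock Polarized $K3$ surfaces of genus $18$ and $20$.
\newblock In {\em Complex projective geometry}, pages 264--276. Cambridge Univ. Press, 1992.

\bibitem[O'G06]{OG06}
K.~G. O'Grady.
\newblock Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics.
\newblock {\em Duke Math. J.}, 134:99--137, 2006.

\bibitem[O'G08]{OG08}
K.~G. O'Grady.
\newblock Dual double EPW-sextics and their periods.
\newblock {\em Pure Appl. Math. Q.}, 4:427--468, 2008.

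\bibitem[O'G15]{OG15}
K.~G. O'Grady.
\newblock Periods of double EPW-sextics.
\newblock {\em Math. Z.}, 280:485--524, 2015.

\bibitem[PPZ22]{PPZ}
A.~Perry, L.~Pertusi, and X.~Zhao.
\newblock Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties.
\newblock {\em Geom. Topol.}, 26:3055--3121, 2022.

\bibitem[Riz24]{Rizzo}
F.~Rizzo.
\newblock On the geometry of singular EPW cubes.
\newblock {\em arXiv:2405.13472}, 2024.

\bibitem[RY00]{RY}
Z.~Reichstein and B.~Youssin.
\newblock Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties, with an appendix by J.~Koll\'ar and E.~Szab\'o.
\newblock {\em Canad. J. Math.}, 52:1018--1056, 2000.

\bibitem[Sch85]{Scharlau}
W.~Scharlau.
\newblock {\em Quadratic and Hermitian forms}.
\newblock Springer, 1985.

\bibitem[Sch92]{Schofield}
A.~Schofield.
\newblock Matrix invariants of composite size.
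\newblock {\em J. Algebra}, 147:345--349, 1992.

\end{thebibliography}
\end{document}
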